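\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[4]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}{Problem}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The second largest eigenvalues of Cayley graphs on alternating groups generated by arbitrary sets of $3$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract}
Let $T$ be an inverse-closed set of $3$-cycles generating the alternating group $A_n$, and let $G_T$ be the multigraph on $\{1,\ldots,n\}$ with one triangle for each pair of mutually inverse elements of $T$. We prove that there is an absolute constant $n_0$ such that, for $n\geq n_0$ and every $T$, the second largest eigenvalue of $\Cay(A_n,T)$ is $|T|-\mu$, where $\mu$ is the algebraic connectivity of $G_T$. In fact we find all eigenvalues above $|T|-(2-o(1))\mu$, with their multiplicities. The factor $2$ is optimal, and the formula fails for $n=5$. The same method proves Caputo's spectral gap conjecture for all weighted hypergraphs on $n\geq n_0$ vertices whose edges have size at most $\log n/(22\log\log n)$.

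\begin{flushleft}
\textbf{Keywords:} Alternating group; Cayley graph; Second largest eigenvalue; Aldous property; Block shuffle
\end{flushleft}
\textbf{AMS Classification:} 05C50, 20C30, 60J27

\section{Introduction}\label{s-1}

Let $G$ be an undirected graph on $n$ vertices, possibly with nonnegative edge weights. We write $\lambda_1(G)\geq\cdots\geq\lambda_n(G)$ for the eigenvalues of its \emph{adjacency matrix} $(a_{xy})$. The \emph{Laplacian matrix} $L$ of $G$ is given by $(L\phi)(x)=\sum_y a_{xy}(\phi(x)-\phi(y))$, and has eigenvalues $\mu_1(G)\geq\cdots\geq\mu_n(G)=0$. The number $\mu_{n-1}(G)$, which is positive exactly when $G$ is connected, is the \emph{algebraic connectivity} of $G$.

Given a finite group $\Gamma$ and an inverse-closed set $T$ of non-identity elements, the \emph{Cayley graph} $\Cay(\Gamma,T)$ joins each $\gamma\in\Gamma$ to the elements $t\gamma$ with $t\in T$. A set $T$ of transpositions in $S_n$ can be read as the edge set of a graph on $[n]=\{1,\ldots,n\}$. Aldous conjectured that this graph and $\Cay(S_n,T)$ have equal algebraic connectivity, and in 2010 Caputo, Liggett and Richthammer \cite{CLR} proved this for arbitrary weights. Caputo conjectured that the same is true for weighted hypergraphs, where one step permutes the points of a hyperedge uniformly at random (see \cite{AKP}). Bristiel and Caputo \cite{BC} settled the case in which the weight of a hyperedge depends only on its size. Alon, Kozma and Puder \cite{AKP} settled several further cases, chiefly that in which every hyperedge consists of a fixed set and at most two other points. Hermon and Pymar \cite{HP} obtained a bound up to a constant factor when only a few particles are followed, under a condition on their interaction rate. The conjecture is listed as open in the recent paper \cite{CQS}.

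For the alternating group $A_n$, the role of transpositions is played by $3$-cycles. Let $T_1$ be the set of $3$-cycles moving both $1$ and $2$, let $T_2$ be the set of those moving $1$, and let $T_3$ be the set of all $3$-cycles. Huang and Huang \cite{HH} showed that $\lambda_2(\Cay(A_n,T_i))$ equals $2n-6$, $n^2-5n+5$ and $\frac13n(n-2)(n-4)$ for $i=1,2,3$ and $n\geq4$. The case of $T_3$ has been extended to many conjugation-invariant connection sets by Huang, Huang and Cioab\u{a} \cite{HHC} and, for large $n$, by Parzanchevski and Puder \cite{PP} and Lv and Zhou \cite{LZ}. The cases of $T_1$ and $T_2$ have been extended by Siemons and Zalesski \cite{SZ} and Li, Xia and Zhou \cite{LXZ} to the set of all cycles of a given length moving a given set of points. These results rely on the symmetry of the connection set, and they cover no set of $3$-cycles other than $T_1$, $T_2$ and $T_3$.

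In this paper we remove every symmetry assumption. For an inverse-closed set $T$ of $3$-cycles, let $G_T$ be the weighted graph on $[n]$ in which $a_{xy}$ ($x\neq y$) is the number of elements of $T$ sending $x$ to $y$. We prove that
$$
\lambda_2(\Cay(A_n,T))=|T|-\mu_{n-1}(G_T)
$$
for every such $T$ generating $A_n$, as soon as $n\geq n_0$, where $n_0$ is an absolute constant. Moreover, $G_T$ determines the spectrum of $\Cay(A_n,T)$ down to $|T|-(2-o(1))\mu_{n-1}(G_T)$ (Theorem \ref{thm-1}). We also prove Caputo's conjecture, and its analogue on $A_n$, for $n\geq n_0$ and hyperedges of size at most $\log n/(22\log\log n)$ (Theorem \ref{thm-2}). As far as we know, the latter result is new already for $3$-uniform hypergraphs. Some restriction on $n$ is necessary for $A_n$, as the displayed formula is false for $n=5$. However, our $n_0$ is very large, and we do not decide the range $6\leq n<n_0$.

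Section \ref{s-2} treats $\Cay(A_n,T)$ one irreducible representation at a time. Representations far from the trivial one are excluded by a comparison argument in the style of Diaconis and Saloff-Coste \cite{DSC}, combined with Bourgain's embedding theorem \cite{Bourgain}, whose use in expansion problems goes back to \cite{LLR}. The others describe the motion of a few particles, which we compare with independent particles. This is also the viewpoint of \cite{HP}. Here we bound the interaction by an entropy, as in the entropy method of \cite{BDKY}, and so need no condition on the weights. A version of Liggett's comparison inequality \cite{Liggett} finishes the proof. Section \ref{s-3} deals with larger hyperedges, for which that inequality is not available. Neither section uses the theorem or the octopus inequality of \cite{CLR}. For transpositions, bounds on individual representations have been studied by Alon and Kozma \cite{AK} and by Alon \cite{Alon}, and we make no claim of priority in that special case.

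\section{The second largest eigenvalue of $\Cay(A_n,T)$}\label{s-2}

The lemmas of this section are needed again in Section \ref{s-3}, so we work in a setting that covers both. Permutations act on the left, and logarithms are natural.

Let $n\geq3$, $r\geq 2$ and $\Gamma\in\{A_n,S_n\}$. Fix weights $w_B\geq0$ for $B\subseteq[n]$, and call $B$ a \emph{block} if $w_B>0$. We assume that every block satisfies $2\leq|B|\leq r$, and that $|B|\geq3$ if $\Gamma=A_n$. Let $\Gamma_B$ consist of the elements of $\Gamma$ fixing all points outside $B$, and put
\begin{equation}\label{equ-1}
\pi_B=\frac1{|\Gamma_B|}\sum_{\sigma\in\Gamma_B}\sigma,\qquad
\Delta=\sum_Bw_B|B|(1-\pi_B)\in\R\Gamma .
\end{equation}
In any orthogonal representation, $\pi_B$ is the orthogonal projection onto the $\Gamma_B$-fixed vectors. As $\Gamma_B$ is transitive on $B$, the element $\Delta$ acts on $\R^n$ as the Laplacian matrix $L$ of the graph $G_w$ with weights
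$$a_{xy}=\sum_{B\ni x,y}w_B\qquad(x\neq y).$$
We always assume that $G_w$ is connected, and write $\mu=\mu_{n-1}(G_w)$.

If $\Gamma=A_n$ and $B$ is the support of a $3$-cycle $c$, then $3(1-\pi_B)=2-c-c^{-1}$. Hence, if we give weight $1$ to the supports of the elements of $T$, then $G_w=G_T$ and $\Delta$ acts on $\R A_n$ as the Laplacian matrix of $\Cay(A_n,T)$.

For a partition $\zeta$ of $n$, let $\zeta'$ be its conjugate and $V_\zeta$ the real Specht module, with an invariant inner product. Let $\Omega_k\subseteq[n]^k$ be the set of $k$-tuples with distinct entries. We use the following standard facts.

\begin{lem}[\cite{Sagan,OV}]\label{lem-2-1}
\begin{enumerate}[(i)]
\item $\R S_n$ contains $V_\zeta$ with multiplicity $\dim V_\zeta$, and $V_{\zeta'}\cong V_\zeta\otimes\mathrm{sgn}$.
\item $V_\zeta$ occurs in $\R^{\Omega_k}$ if and only if $\zeta_1\geq n-k$. For $j\leq n/2$, the permutation module on the $j$-subsets of $[n]$ is $\bigoplus_{i=0}^jV_{(n-i,i)}$.
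\item For $v\in[n]$, the eigenvalues of $X_v=\sum_{u\neq v}(u,v)$ on $V_\zeta$ lie in $[1-\zeta_1',\zeta_1-1]$. The sum of all transpositions acts on $V_\zeta$ as the scalar $\sum(j-i)$, summed over the boxes $(i,j)$ of $\zeta$.
\end{enumerate}
\end{lem}

\begin{lem}[\cite{Bourgain}]\label{lem-2-2}
There is an absolute constant $C_0$ such that, for every pseudometric $d$ on $[n]$, some map $\Phi$ from $[n]$ to a Euclidean space satisfies
$$\|\Phi(x)-\Phi(y)\|\leq d(x,y)\leq C_0(\log n)\|\Phi(x)-\Phi(y)\|\qquad(x,y\in[n]).$$
\end{lem}

Denote by $\theta_\zeta$ the least eigenvalue of $\Delta$ on $V_\zeta$, and call $n-\zeta_1$ the \emph{level} of $\zeta$. Thus $\theta_{(n)}=0$ and $\theta_{(n-1,1)}=\mu$. If $\Gamma=A_n$, then $\Delta$ has the same spectrum on $V_\zeta$ and $V_{\zeta'}$. It is therefore enough to consider \emph{admissible} partitions, by which we mean all partitions if $\Gamma=S_n$, and those with $\zeta_1\geq\zeta_1'$ if $\Gamma=A_n$. We first show that a small eigenvalue can only occur at a small level.

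\begin{lem}\label{lem-2-3}
There is an absolute constant $C_1$ such that $k\mu\leq C_1r\theta_\zeta\log^2n$ for every admissible partition $\zeta$ of level $k$.
\end{lem}
\begin{proof}
Take a unit eigenvector $f\in V_\zeta$ for $\theta_\zeta$, and set $\ell_B=\|f-\pi_Bf\|$, so that $\theta_\zeta=\sum_Bw_B|B|\ell_B^2$. Give each edge $xy$ of $G_w$ the length $\min\ell_B$, taken over the blocks containing $x$ and $y$, and let $d$ be the resulting shortest path pseudometric. Then
$$\sum_{x<y}a_{xy}d(x,y)^2\leq\sum_Bw_B\binom{|B|}{2}\ell_B^2\leq r\theta_\zeta .$$
Every $\phi\in\R^n$ satisfies $\frac\mu n\sum_{x<y}(\phi(x)-\phi(y))^2\leq\sum_{x<y}a_{xy}(\phi(x)-\phi(y))^2$. Applying this to each coordinate of the map in Lemma \ref{lem-2-2}, we get
$$
\sum_{x<y}d(x,y)^2\leq C_0^2(\log^2n)\,\frac n\mu\, r\theta_\zeta .
$$
So the lemma is a consequence of the following claim.

\medskip
\noindent\textbf{Claim 1.} $\sum_{x<y}d(x,y)^2\geq nk/(3\cdot34^2)$.
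\medskip

To prove it, put $N(\sigma)=\|\sigma f-f\|$. We have $N(\sigma^{-1})=N(\sigma)$ and $N(\sigma\tau)\leq N(\sigma)+N(\tau)$, and $N(\sigma)\leq2\ell_B$ for $\sigma\in\Gamma_B$. Note also that $(u,v)$ is a product of transpositions along the edges of a shortest path from $u$ to $v$, in which each edge is used at most twice.

Suppose that $\Gamma=S_n$. Then $N((u,v))\leq4d(u,v)$, and Lemma \ref{lem-2-1}(iii) gives
$$\sum_{u\neq v}N((u,v))^2=2\langle f,(n-1-X_v)f\rangle\geq2k$$
for each $v$. Summing over $v$ yields $\sum_{x<y}d(x,y)^2\geq nk/16$.

Suppose next that $\Gamma=A_n$. For a $3$-set $Y$, let $N(Y)$ be the common value of $N$ on the two $3$-cycles with support $Y$. Let $\tau$ be a transposition of two points of a block $B$. Since $|B|\geq3$, there is a transposition $\tau'$ of two points of $B\cap Y$ or of two points of $B\setminus Y$. Then
\begin{equation}\label{equ-2}
\tau\tau'\in\Gamma_B\quad\text{and}\quad\tau\tau'Y=\tau Y .
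\end{equation}
Conjugating by $\tau\tau'$, we see that $N(\tau Y)\leq N(Y)+4\ell_B$. Consequently
\begin{equation}\label{equ-3}
N((u,v)Y)\leq N(Y)+8d(u,v)\qquad\text{for all }u\neq v.
\end{equation}
Now let $Y=\{x,y,z\}$ have $d$-diameter $\rho$. The first edge of a shortest path from $x$ to $y$ provides a block $B\ni x$ with $\ell_B\leq\rho$. Choose a $3$-set $Y_0\subseteq B$ containing $x$. Then $N(Y_0)\leq2\rho$, and each point of $Y_0$ is within distance $2\rho$ of each point of $Y$. We can pass from $Y_0$ to $Y$ by at most two exchanges of a point of $Y_0\setminus Y$ with a point of $Y\setminus Y_0$, so (\ref{equ-3}) gives $N(Y)\leq34\rho$. It follows that
$$\sum_YN(Y)^2\leq34^2(n-2)\sum_{x<y}d(x,y)^2 .$$
On the other hand, $X_v^2$ equals $n-1$ plus the sum of all $3$-cycles moving $v$. By Lemma \ref{lem-2-1}(iii) and admissibility,
$$
\sum_{Y\ni v}N(Y)^2=\langle f,((n-1)^2-X_v^2)f\rangle\geq(n-1)^2-(n-1-k)^2\geq k(n-1).
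$$
Summing over $v$ gives $3\sum_YN(Y)^2\geq kn(n-1)$, and Claim 1 follows.
\end{proof}

We turn to the small levels. Multiplying all weights by a constant multiplies $\mu$ and every $\theta_\zeta$ by that constant, so up to the end of Lemma \ref{lem-2-6} we normalize $\mu=1$.

As $\Delta$ is a scalar minus an element with nonnegative coefficients, and its coefficients sum to zero, we have $e^{-t\Delta}=\sum_\sigma\nu_t(\sigma)\sigma$ for $t\geq 0$, where $\nu_t$ is a probability distribution on $\Gamma$. Moreover $\nu_t(\sigma)=\nu_t(\sigma^{-1})$. On functions $F$ on $[n]^k$, this element acts as the symmetric stochastic matrix $K_t$ given by
$$(K_tF)(\bx)=\sum_\sigma\nu_t(\sigma)F(\sigma x_1,\ldots,\sigma x_k).$$
It has no nonzero entries between $\Omega_k$ and its complement, and for $k=1$ it is $P_t=e^{-tL}$. We compare $K_t$ with $U_t=P_t^{\otimes k}=e^{-tH}$, where $H$ is the sum of the $k$ copies of $L$ acting on the separate coordinates. Differentiating $K_uU_{t-u}$ in $u$ gives
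\begin{equation}\label{equ-4}
K_t-U_t=\int_0^tK_u(H-\Delta)U_{t-u}\,du .
\end{equation}
Let $\sigma^{(i)}\by$ be obtained from $\by$ by applying $\sigma$ to the $i$th entry only. By (\ref{equ-1}),
\begin{equation}\label{equ-5}
((H-\Delta)F)(\by)=\sum_B\frac{w_B|B|}{|\Gamma_B|}\sum_{\sigma\in\Gamma_B}
\Big[F(\sigma\by)-F(\by)-\sum_{i=1}^k\big(F(\sigma^{(i)}\by)-F(\by)\big)\Big].
\end{equation}
The next lemma is the key estimate. Its bound does not depend on the weights.

\begin{lem}\label{lem-2-4}
Let $\Lambda=8r^2\log n$. There is a symmetric nonnegative $n\times n$ matrix $\delta$, with zero diagonal and all row sums at most $\Lambda$, such that for all $k\geq2$ and $\bx\in\Omega_k$,
$$\sum_{\by\in[n]^k}|K_1(\bx,\by)-U_1(\bx,\by)|\leq\sum_{i<j}\delta(x_i,x_j).$$
\end{lem}
\begin{proof}
For $0\leq u<1$, let $q_z=q_z^{(u)}$ be row $z$ of $P_{1-u}$. It is a probability vector, and its entries are positive because $G_w$ is connected. For $x\neq y$ define
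$$
\gamma_u(x,y)=\sum_{B\ni x,y}w_B|B|\max_{z,z'\in B}\|q_z-q_{z'}\|_1^2,\qquad
\delta(x,y)=\int_0^1(K_u\gamma_u)(x,y)\,du,
$$
and put $\delta(x,x)=0$. This matrix is symmetric and nonnegative.

Row $\by$ of $U_{1-u}$ is $F(\by)=q_{y_1}\otimes\cdots\otimes q_{y_k}$. Apply (\ref{equ-5}) to this vector-valued function, and write $p_i=q_{y_i}$ and $p_i'=q_{\sigma y_i}$. Telescoping twice, we find that the expression in square brackets is
$$
\sum_{i<j}p_1'\otimes\cdots\otimes p_{i-1}'\otimes(p_i'-p_i)\otimes p_{i+1}\otimes\cdots\otimes p_{j-1}\otimes(p_j'-p_j)\otimes p_{j+1}\otimes\cdots\otimes p_k .
$$
The $(i,j)$ term has $\ell^1$-norm $\|p_i'-p_i\|_1\|p_j'-p_j\|_1$, which vanishes unless $y_i,y_j\in B$. So, for $\by\in\Omega_k$, row $\by$ of $(H-\Delta)U_{1-u}$ has $\ell^1$-norm at most $\sum_{i<j}\gamma_u(y_i,y_j)$. Since $\sum_{\by}K_u(\bx,\by)\gamma_u(y_i,y_j)=(K_u\gamma_u)(x_i,x_j)$, the required inequality follows from (\ref{equ-4}).

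It remains to bound the row sums of $\delta$. For any $z\in B$, the maximum in the definition of $\gamma_u$ is at most $4\sum_{z'\in B}\|q_{z'}-q_z\|_1^2$. Hence
\begin{equation}\label{equ-6}
\sum_{y\neq z}\gamma_u(z,y)\leq4r^2\sum_{z'}a_{zz'}\|q_{z'}-q_z\|_1^2\leq8r^2\sum_{z'}a_{zz'}D(q_{z'}\|q_z),
\end{equation}
where $D(p\|q)=\sum_yp(y)\log(p(y)/q(y))$, and we have used Pinsker's inequality $\|p-q\|_1^2\leq2D(p\|q)$.

Fix $x$. Let $h(q)=-\sum_yq(y)\log q(y)$, and put $E(u)=\sum_zP_u(x,z)h(q_z^{(u)})$. Then $0\leq E(u)\leq\log n$. From $\frac{d}{du}P_u=-P_uL$ and $\frac{d}{du}q_z=\sum_{z'}a_{zz'}(q_z-q_{z'})$ we obtain
\begin{align*}
E'(u)&=\sum_{z,z'}P_u(x,z)a_{zz'}\Big(h(q_{z'})-h(q_z)+\sum_y(q_{z'}(y)-q_z(y))\log q_z(y)\Big)\\
&=-\sum_{z,z'}P_u(x,z)a_{zz'}D(q_{z'}\|q_z).
\end{align*}
Each permutation $\sigma$ maps $[n]\setminus\{x\}$ bijectively onto $[n]\setminus\{\sigma x\}$. Therefore, by (\ref{equ-6}),
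$$
\sum_{y\neq x}(K_u\gamma_u)(x,y)=\sum_zP_u(x,z)\sum_{y\neq z}\gamma_u(z,y)\leq-8r^2E'(u).
$$
Integrating over $u$ gives $\sum_y\delta(x,y)\leq8r^2\log n$.
\end{proof}

For the rest of the paper, set
$$\eps_n=\frac{11\log\log n}{\log n},$$
and fix $n_0$ such that $\log n\geq\max\{3,256C_1^2\}$ and $\eps_n<\frac12$ for all $n\geq n_0$. Unmarked norms of functions are $\ell^2$-norms for the counting measure. We now reduce all levels $k\geq2$ to a single inequality on $\Omega_2$.

\begin{lem}\label{lem-2-5}
Let $n\geq n_0$, $r\leq\log n$, $\mu=1$ and $0<\beta\leq2$. Suppose that
\begin{equation}\label{equ-7}
\sum_{x\neq y}\delta(x,y)\,(K_tg)(x,y)^2\leq8\Lambda\Big(\frac1n+e^{-2\beta t}\Big)\|g\|^2
\end{equation}
for all $t\geq0$ and all symmetric functions $g$ on $\Omega_2$. Then $\theta_\zeta\geq(1-\eps_n)\beta$ for every admissible partition $\zeta$ of level at least $2$.
\end{lem}
\begin{proof}
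Assume to the contrary that $\zeta$ is admissible of level $k\geq2$ and $\theta=\theta_\zeta<(1-\eps_n)\beta$. Then $\theta<2$, and Lemma \ref{lem-2-3} gives $k\leq2C_1\log^3n$.

By Lemma \ref{lem-2-1}(ii), there is a unit eigenvector $f$ for $\theta$ lying in a copy of $V_\zeta$ inside $\R^{\Omega_k}$. Extend $f$ by zero to $[n]^k$, so that $K_tf=e^{-\theta t}f$. Summation over one coordinate is an $S_n$-homomorphism $\R^{\Omega_k}\to\R^{\Omega_{k-1}}$, and $V_\zeta$ does not occur in the target. Thus $f$ sums to zero in each coordinate, that is, $f\in(\mathbf 1^\perp)^{\otimes k}$. It follows that $\langle f,U_1f\rangle\leq e^{-k}\leq e^{-2}$.

For $x\neq y$, define $g(x,y)\geq0$ by
$$g(x,y)^2=\sum_{\bx\ni x,y}f(\bx)^2,$$
the sum being over the tuples in $\Omega_k$ having both $x$ and $y$ as entries. Then $g$ is symmetric and $\|g\|^2=k(k-1)$. Every symmetric matrix $M$ satisfies $\langle f,Mf\rangle\leq\sum_{\bx}f(\bx)^2\sum_{\by}|M(\bx,\by)|$. Taking $M=K_1-U_1$ and using Lemma \ref{lem-2-4}, we get
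\begin{equation}\label{equ-8}
e^{-\theta}-e^{-2}\leq\sum_{\bx}f(\bx)^2\sum_{i<j}\delta(x_i,x_j)=\frac12\sum_{x\neq y}\delta(x,y)g(x,y)^2 .
\end{equation}
Next, $e^{-\theta t}f(\bx)=\sum_\sigma\nu_t(\sigma)f(\sigma\bx)$, and the vector $(f(\sigma\bx))_{\bx\ni x,y}$ has norm $g(\sigma x,\sigma y)$. The triangle inequality therefore gives
\begin{equation}\label{equ-9}
0\leq e^{-\theta t}g(x,y)\leq(K_tg)(x,y).
\end{equation}
Combining (\ref{equ-8}), (\ref{equ-9}) and (\ref{equ-7}) at $t=(\log n)/(2\beta)$, we obtain
$$
e^{-\theta}-e^{-2}\leq4\Lambda k^2e^{2\theta t}\Big(\frac1n+e^{-2\beta t}\Big)=8\Lambda k^2n^{\theta/\beta-1}\leq8\Lambda k^2n^{-\eps_n}.
$$
Here $\Lambda\leq8\log^3n$, $k^2\leq4C_1^2\log^6n$ and $n^{-\eps_n}=(\log n)^{-11}$. So the right side is at most $256C_1^2/\log^2n\leq1/\log n$. But the left side is at least $e^{-2}(2-\theta)\geq2e^{-2}\eps_n>1/\log n$, a contradiction.
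\end{proof}

For blocks of size at most $3$ we can verify (\ref{equ-7}) directly. The first step of the proof is Liggett's inequality for transpositions (\cite{Liggett}, Chapter VIII), whose proof carries over to $3$-cycles.

\begin{lem}\label{lem-2-6}
If $r\leq3$ and $\mu=1$, then (\ref{equ-7}) holds with $\beta=2$.
\end{lem}
\begin{proof}
Regard $n\times n$ matrices as functions on $[n]^2$, so that $U_tM=P_tMP_t$. We first show that every positive semi-definite $M$ satisfies
\begin{equation}\label{equ-10}
(K_tM)(x,y)\leq(U_tM)(x,y)\qquad(x\neq y).
\end{equation}
For $F=\phi\phi^T$ and $\by=(x,y)\in\Omega_2$, the expression in square brackets in (\ref{equ-5}) is $(\phi(\sigma x)-\phi(x))(\phi(\sigma y)-\phi(y))$. It vanishes unless $\sigma$ moves both $x$ and $y$. For $\sigma=(x,y)$ it equals $-(\phi(x)-\phi(y))^2$. Its values at the two $3$-cycles on $\{x,y,z\}$ add up to
$$
(\phi(y)-\phi(x))(\phi(z)-\phi(y))+(\phi(z)-\phi(x))(\phi(x)-\phi(y))=-(\phi(x)-\phi(y))^2 .
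$$
By linearity, $(H-\Delta)F\leq0$ on $\Omega_2$ for every positive semi-definite $F$. This applies to $F=U_{t-u}M$, and so (\ref{equ-10}) follows from (\ref{equ-4}).

Take $M=\delta+\Lambda I$. Its eigenvalues lie in $[0,2\Lambda]$, and it agrees with $\delta$ on $\Omega_2$. Each standard basis vector $\be_x$ satisfies $\|P_t\be_x\|^2\leq\frac1n+e^{-2t}$. Hence, for $x\neq y$,
\begin{equation}\label{equ-11}
(K_t\delta)(x,y)\leq\langle P_t\be_x,MP_t\be_y\rangle\leq2\Lambda\Big(\frac1n+e^{-2t}\Big).
\end{equation}
Let $Q$ be the diagonal matrix indexed by $\Omega_2$ with diagonal entries $\delta(x,y)$. The left side of (\ref{equ-7}) is $\langle g,K_tQK_tg\rangle$. The symmetric matrix $K_tQK_t$ has the same eigenvalues as the nonnegative matrix $K_{2t}Q$, whose row sums are the numbers $(K_{2t}\delta)(x,y)$. By (\ref{equ-11}), these eigenvalues are at most $2\Lambda(\frac1n+e^{-4t})$, which proves (\ref{equ-7}).
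\end{proof}

Undoing the normalization, we conclude from Lemmas \ref{lem-2-5} and \ref{lem-2-6} that, for $n\geq n_0$, $r\leq3$, either group $\Gamma$ and arbitrary weights,
\begin{equation}\label{equ-12}
\theta_\zeta\geq2(1-\eps_n)\mu\quad\text{for every admissible $\zeta$ of level at least $2$.}
\end{equation}
This gives our first main result.

\begin{thm}\label{thm-1}
Let $n\geq n_0$, let $T$ be any inverse-closed set of $3$-cycles generating $A_n$, and let $\mu=\mu_{n-1}(G_T)$. Then
$$\lambda_2(\Cay(A_n,T))=|T|-\mu .$$
More precisely, the eigenvalues of $\Cay(A_n,T)$ greater than $|T|-2(1-\eps_n)\mu$ consist of one copy of $|T|$, and $n-1$ copies of $|T|-\mu_i(G_T)$ for each $i\leq n-1$ with $\mu_i(G_T)<2(1-\eps_n)\mu$.
\end{thm}
\begin{proof}
The graph $G_T$ is connected because $A_n$ is transitive. Take $\Gamma=A_n$ and $\Delta=\sum_{c\in T}(1-c)$. By (\ref{equ-12}) and Lemma \ref{lem-2-1}(i), every eigenvalue of $\Delta$ on $\R S_n$ smaller than $2(1-\eps_n)\mu$ comes from $(n)$, $(n-1,1)$ or their conjugates. The partitions $(n)$ and $(1^n)$ each give the eigenvalue $0$ once. The partitions $(n-1,1)$ and $(2,1^{n-2})$ each give $n-1$ copies of the list $\mu_1(G_T),\ldots,\mu_{n-1}(G_T)$. As a left $A_n$-module, $\R S_n$ is the sum of two copies of $\R A_n$, so the multiplicities on $\R A_n$ are half of these. This proves the second statement, and the first follows because $2(1-\eps_n)>1$.
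\end{proof}

For $T_1$, $T_2$ and $T_3$ we have $\mu=2$, $2n-3$ and $n(n-2)$, so for $n\geq n_0$ we recover the three values of \cite{HH}. Here are two further examples, again for $n\geq n_0$. If the supports of the elements of $T$ form a Steiner triple system, then $G_T$ is the complete graph and $\lambda_2=\frac13n(n-4)$, whichever system is chosen. If $T=\{(i,i+1,i+2)^{\pm1}\mid i\in\mathbb Z_n\}$, then $G_T$ is a circulant and $\lambda_2=2n-9+(1+2\cos\frac{2\pi}n)^2$.

The factor $2$ in Theorem \ref{thm-1} cannot be increased. Indeed, the normalized character of $V_{(n-2,2)}$ at a $3$-cycle is $(n-6)/n$. So $\Cay(A_n,T_3)$ has the eigenvalue $|T_3|-2(1-\frac1n)\mu$, whereas all nonzero Laplacian eigenvalues of $G_{T_3}$ equal $\mu$.

Nor can the restriction on $n$ be dropped. Let $n=5$ and $T=\{(1,2,3)^{\pm1},(1,4,5)^{\pm1}\}$. The Laplacian eigenvalues of $G_T$ are $5,3,3,1,0$, so $|T|-\mu=3$. In $\bigwedge^2\R^5$, the vectors $v_1=\be_2\wedge\be_3$, $v_2=\be_1\wedge(\be_2-\be_3)$ and $v_3=(\be_4+\be_5)\wedge(\be_2-\be_3)$ satisfy
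$$\Delta v_1=2v_1-v_2,\qquad\Delta v_2=-2v_1+3v_2-v_3,\qquad\Delta v_3=-2v_2+4v_3 .$$
The eigenvalues of $\Delta$ on their span are $3$ and $3\pm\sqrt5$. Hence $\lambda_2(\Cay(A_5,T))\geq1+\sqrt5>3$. Caputo's conjecture does hold for the hypergraph $\{\{1,2,3\},\{1,4,5\}\}$ by \cite{AKP}, so the problems on $A_n$ and on $S_n$ are not equivalent.

\section{The second largest eigenvalues of block shuffles on $A_n$ and $S_n$}\label{s-3}

We keep the notation of (\ref{equ-1}), and put $W=\sum_Bw_B|B|$. The \emph{block shuffle} on $\Gamma$ is the random walk which chooses a block $B$ with probability $w_B|B|/W$ and then multiplies by a uniformly random element of $\Gamma_B$. Its transition matrix $I-\Delta/W$ is the adjacency matrix of a weighted Cayley graph on $\Gamma$ with loops. A single point of $[n]$ moves with transition matrix $I-L/W$. For $\Gamma=S_n$, Caputo's conjecture asserts that these two matrices have the same second largest eigenvalue.

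Lemmas \ref{lem-2-3}--\ref{lem-2-5} already allow large blocks, so only Lemma \ref{lem-2-6} has to be replaced. We first estimate $\theta_{(n-2,2)}$ by comparison with transpositions, and then show that this one number controls (\ref{equ-7}).

\begin{lem}\label{lem-3-1}
If $n\geq n_0$, then $\theta_{(n-2,2)}\geq\frac r{r-1}(1-\eps_n)\mu$.
\end{lem}
\begin{proof}
Let $\mathcal M$ be the permutation module on the $2$-subsets of $[n]$, and let $B$ be a block of size $b$. As a $\mathrm{Sym}(B)$-module, $\mathcal M$ is a sum of permutation modules on $j$-subsets of $B$ with $j\leq2$. Its irreducible constituents are therefore among $V_{(b)}$, $V_{(b-1,1)}$ and, if $b\geq4$, $V_{(b-2,2)}$. By Lemma \ref{lem-2-1}(iii), the element
$$Z_B=\sum_{\{x,y\}\subseteq B}(1-(x,y))$$
acts on these as $0$, $b$ and $2(b-1)$, respectively.

The groups $\Gamma_B$ and $\mathrm{Sym}(B)$ have the same orbits on subsets of $[n]$, since the argument for (\ref{equ-2}) applies to any set $Y$. Hence they fix the same vectors of $\mathcal M$, and $b(1-\pi_B)$ acts on the three constituents as $0$, $b$ and $b$. As $2\leq b\leq r$, it follows that $b(1-\pi_B)-\frac r{2(r-1)}Z_B$ is positive semi-definite on $\mathcal M$. The same is then true of $\Delta-\frac r{2(r-1)}\Delta'$, where
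$$\Delta'=\sum_Bw_BZ_B=\sum_{x<y}a_{xy}(1-(x,y)).$$
Now $\Delta'$ has the form (\ref{equ-1}) for the group $S_n$, with blocks of size $2$ and the same graph $G_w$. By (\ref{equ-12}), its least eigenvalue on $V_{(n-2,2)}\subseteq\mathcal M$ is at least $2(1-\eps_n)\mu$. The lemma follows.
\end{proof}

\begin{lem}\label{lem-3-2}
If $n\geq4$, $\mu=1$ and $0<\beta\leq\theta_{(n-2,2)}$, then (\ref{equ-7}) holds.
\end{lem}
\begin{proof}
By Lemma \ref{lem-2-1}(ii), a symmetric function $g$ on $\Omega_2$ has an orthogonal decomposition $g=g_1+g_2$, where $g_1(x,y)=\psi(x)+\psi(y)$ for some $\psi\in\R^n$ and $g_2$ lies in a copy of $V_{(n-2,2)}$. We have
$$\|g\|^2\geq\|g_1\|^2=2(n-2)\|\psi\|^2+2\Big(\sum_x\psi(x)\Big)^2\geq n\|\psi\|^2 .$$
Since $(K_tg_1)(x,y)=(P_t\psi)(x)+(P_t\psi)(y)$ and $\delta$ is symmetric with row sums at most $\Lambda$,
$$\sum_{x\neq y}\delta(x,y)(K_tg_1)(x,y)^2\leq4\Lambda\|P_t\psi\|^2\leq\frac{4\Lambda}n\|g\|^2 .$$
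Since every entry of $\delta$ is at most $\Lambda$,
$$\sum_{x\neq y}\delta(x,y)(K_tg_2)(x,y)^2\leq\Lambda\|K_tg_2\|^2\leq\Lambda e^{-2\beta t}\|g\|^2 .$$
These two bounds and $(K_tg)^2\leq2(K_tg_1)^2+2(K_tg_2)^2$ give (\ref{equ-7}).
\end{proof}

We can now prove our second main result.

\begin{thm}\label{thm-2}
Let $n\geq n_0$ and $\Gamma\in\{A_n,S_n\}$. Suppose that $G_w$ is connected and that every block $B$ satisfies
$$2\leq|B|\leq\frac{\log n}{22\log\log n},$$
with $|B|\geq3$ if $\Gamma=A_n$. Then the second largest eigenvalue of the block shuffle on $\Gamma$ is $1-\mu/W$, and its multiplicity is $n-1$ times the multiplicity of $\mu$ as an eigenvalue of $L$. In particular, Caputo's conjecture holds for all such weighted hypergraphs.
\end{thm}
\begin{proof}
We may assume that $\mu=1$. Let $r$ be the largest size of a block, so that $2\eps_n\leq1/r$ and $r\leq\log n$. Put $\beta=\frac r{r-1}(1-\eps_n)$, and note that $0<\beta\leq2$. By Lemmas \ref{lem-3-1} and \ref{lem-3-2}, the inequality (\ref{equ-7}) holds for this $\beta$. Lemma \ref{lem-2-5} then shows that every admissible $\zeta$ of level at least $2$ satisfies
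$$\theta_\zeta\geq\frac r{r-1}(1-\eps_n)^2>\frac r{r-1}(1-2\eps_n)\geq1=\mu .$$
So the eigenvalues of $\Delta$ on $\R S_n$ not exceeding $\mu$ all come from $(n)$ and $(n-1,1)$, and from their conjugates when $\Gamma=A_n$. By Lemma \ref{lem-2-1}(i), halving the multiplicities when $\Gamma=A_n$ as in the proof of Theorem \ref{thm-1}, the eigenvalue $0$ of $\Delta$ on $\R\Gamma$ is simple, and the next eigenvalue is $\mu$ with the stated multiplicity.
\end{proof}

The only failure of the formula in Theorem \ref{thm-1} that we know of has $n=5$. This leads to the following question.

\begin{prob}
Is $\lambda_2(\Cay(A_n,T))=|T|-\mu_{n-1}(G_T)$ for every $n\geq6$ and every inverse-closed set $T$ of $3$-cycles generating $A_n$?
\end{prob}

\begin{thebibliography}{99}
\small
\bibitem{Alon} G. Alon, Spectral comparison on Specht modules and mixing of the interchange process, arXiv:2610.22151.
\bibitem{AK} G. Alon, G. Kozma, Comparing with octopi, Ann. Inst. Henri Poincar\'e Probab. Stat. 56 (2020) 2672--2685.
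\bibitem{AKP} G. Alon, G. Kozma, D. Puder, On the Aldous--Caputo spectral gap conjecture for hypergraphs, Math. Proc. Cambridge Philos. Soc. (2025), arXiv:2311.02505.
\bibitem{BDKY} I. Benjamini, H. Duminil-Copin, G. Kozma, A. Yadin, Disorder, entropy and harmonic functions, Ann. Probab. 43 (2015) 2332--2373.
\bibitem{Bourgain} J. Bourgain, On Lipschitz embedding of finite metric spaces in Hilbert space, Israel J. Math. 52 (1985) 46--52.
\bibitem{BC} A. Bristiel, P. Caputo, Entropy inequalities for random walks and permutations, Ann. Inst. Henri Poincar\'e Probab. Stat. 60 (2024) 54--81.
\bibitem{CLR} P. Caputo, T.M. Liggett, T. Richthammer, Proof of Aldous' spectral gap conjecture, J. Amer. Math. Soc. 23 (2010) 831--851.
\bibitem{CQS} P. Caputo, M. Quattropani, F. Sau, Aldous' spectral gap phenomena in stochastic exchange models, arXiv:2609.10450.
\bibitem{DSC} P. Diaconis, L. Saloff-Coste, Comparison techniques for random walk on finite groups, Ann. Probab. 21 (1993) 2131--2156.
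\bibitem{HP} J. Hermon, R. Pymar, A direct comparison between the mixing time of the interchange process with ``few'' particles and independent random walks, arXiv:2105.13486.
\bibitem{HH} X. Huang, Q. Huang, The second largest eigenvalues of some Cayley graphs on alternating groups, J. Algebraic Combin. 50 (2019) 99--111, arXiv:1711.08944.
\bibitem{HHC} X. Huang, Q. Huang, S.M. Cioab\u{a}, The second eigenvalue of some normal Cayley graphs of highly transitive groups, Electron. J. Combin. 26 (2019) P2.44.
\bibitem{LXZ} Y. Li, B. Xia, S. Zhou, The second largest eigenvalue of some nonnormal Cayley graphs on symmetric groups, arXiv:2402.02427.
\bibitem{Liggett} T.M. Liggett, Interacting Particle Systems, Springer, New York, 1985.
\bibitem{LLR} N. Linial, E. London, Y. Rabinovich, The geometry of graphs and some of its algorithmic applications, Combinatorica 15 (1995) 215--245.
\bibitem{LZ} C. Lv, S. Zhou, The Aldous property for normal Cayley graphs on symmetric groups, arXiv:2607.29018.
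\bibitem{OV} A. Okounkov, A. Vershik, A new approach to representation theory of symmetric groups, Selecta Math. (N.S.) 2 (1996) 581--605.
\bibitem{PP} O. Parzanchevski, D. Puder, Aldous's spectral gap conjecture for normal sets, Trans. Amer. Math. Soc. 373 (2020) 7067--7086.
\bibitem{Sagan} B.E. Sagan, The Symmetric Group, 2nd ed., Springer, New York, 2001.
\bibitem{SZ} J. Siemons, A. Zalesski, On the second largest eigenvalue of some Cayley graphs of the symmetric group, J. Algebraic Combin. 55 (2022) 989--1005.
\end{thebibliography}

\end{document}
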